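\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sset}{\mathit{sSet}}
\newcommand{\cset}{\mathit{cSet}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\hott}{\cset_{\mathrm{HoTT}}}
\newcommand{\cone}[1]{{#1}^{\triangleleft}}
\DeclareMathOperator{\id}{id}
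\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{Left-induced model structures and Dedekind cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Hackney--Rovelli criterion for left-inducing a model structure along a functor with both adjoints. No idempotency is needed, the domain may be any bicomplete category, and the base may be either accessible or cofibrantly generated with compact cells. A counterexample shows that cofibrant generation alone is not enough. We also prove that the type-theoretic model structure on Dedekind cubical sets has its weak equivalences created by triangulation, and so models $\infty$-groupoids.
\end{abstract}

\maketitle

\section*{Introduction}

A functor into a model category determines a class of weak equivalences on its domain. One then wants to know whether this class belongs to a model structure with prescribed cofibrations, and whether it agrees with the weak equivalences of a model structure already in use. Hackney and Rovelli \cite{HR} studied both questions for functors with both adjoints. They answered the first under an idempotency hypothesis, and left the second open in their principal example, the triangulation of cubical sets. We return to both, beginning with the example.

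The Dedekind cube category is the full subcategory of posets on the objects $[1]^n$. Its presheaf category carries a model structure $\hott$ coming from cubical type theory. In \cite[Propositions 2.1 and 2.3]{HR}, the triangulation functor $T\colon\cset\to\sset$ is shown to be a Quillen equivalence for several model structures whose weak equivalences are, by definition, created by $T$. Whether it is one for $\hott$ is a problem discussed in \cite[\S5]{SW} and \cite[\S2.2]{HR}, and recorded as still open in \cite[\S1.1.2]{CS26}. Positive answers are known in two neighbouring settings: cartesian cubes with a single connection \cite{CS25}, and cartesian cubes with equivariant fibrations \cite{ACCRS}. In Theorem~\ref{thm hott} we give a positive answer for Dedekind cubes. The weak equivalences of $\hott$ are created by $T$, which is therefore both a left and a right Quillen equivalence to the Kan--Quillen model structure.

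For the existence question, let $F\colon\cN\to\cM$ be a functor from a bicomplete category to a model category, with adjoints $L\dashv F\dashv R$. Drummond-Cole and Hackney \cite[Theorem 2.3]{DCH} constructed the right-induced model structure when $\cM$ is cofibrantly generated and $FL\dashv FR$ is a Quillen adjunction, and they asked for a left-induced counterpart \cite[Remark 2.5]{DCH}. The main theorem of Hackney--Rovelli \cite[Theorem 1.13]{HR} provides one under four hypotheses: $\cM$ is accessible, $\cN$ is locally presentable, $FL\dashv FR$ is a Quillen adjunction, and the string is homotopy idempotent. The last of these forces $F$ to be fully faithful on homotopy categories \cite[Proposition 1.19]{HR}. We remove the second and fourth hypotheses and weaken the other two.

\begin{utheorem}[Theorems~\ref{thm main} and~\ref{thm counterexample}]
Let $F\colon\cN\to\cM$ have adjoints $L\dashv F\dashv R$, where $\cN$ is bicomplete and $\cM$ is a model category which is accessible or has compact cells. If $FL$ preserves cofibrations, then the model structure left-induced along $F$ exists.

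For a general cofibrantly generated $\cM$ the conclusion is false, even if $FL\dashv FR$ is a Quillen adjunction.
\end{utheorem}

Having \emph{compact cells} (Definition~\ref{def compact}) is a close relative of Hirschhorn's cellularity, and does not entail local presentability. For instance, the theorem produces the injective model structure on diagrams of any shape in the category of all topological spaces (Corollary~\ref{cor injective}).

Let us separate what is borrowed from what is new. The acyclicity step is a short adjunction argument of a kind familiar from injective model structures (compare \cite{HKRS,Moser} and \cite[\S8]{Shulman}). For accessible $\cM$ and locally presentable $\cN$ it combines at once with the factorizations of Garner--K\k{e}dziorek--Riehl \cite{GKR}, which extend those of Makkai--Rosick\'y \cite{MR}, and we claim no originality for that case. Our contribution to the existence theorem is the construction of factorizations without local presentability. It uses the cloven maps of \cite{GKR} and a version of the Bousfield--Smith cardinality argument \cite[\S4.5]{Hirschhorn}. The cubical theorem relies on Sattler's Quillen adjunctions \cite{Sattler} and on a reformulation of the problem by Streicher--Weinberger \cite{SW}. The new ingredient there is the decomposition in Lemma~\ref{lem decomposition}.

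\section{The general existence theorem}

\subsection{Left-induced model structures}

All categories are locally small. Model categories are bicomplete and have functorial factorizations. A model category is \emph{accessible} if it is locally presentable and its factorizations can be chosen to be accessible functors. A model structure on $\cN$ is \emph{left-induced} along $F\colon\cN\to\cM$ if its cofibrations and weak equivalences are the preimages of those of $\cM$.

We use the language of cell complexes from \cite[\S10.6, \S10.8]{Hirschhorn}. Let $H$ be a set of maps such that all relative $H$-cell complexes are monomorphisms. By an \emph{$H$-complex on $A$} we mean the colimit $Q$ of a continuous well-ordered sequence $A=Q_0\to Q_1\to\cdots$ in which each $Q_\alpha\to Q_{\alpha+1}$ is given as a pushout of a coproduct of members of $H$. The summands are the \emph{cells} of stage $\alpha$. A \emph{subcomplex} is a set $P$ of cells such that, inductively, the attaching map of each cell of $P$ of stage $\alpha$ factors through the object $P_\alpha$ built from $A$ and the earlier cells of $P$. We also write $P$ for the resulting $H$-complex on $A$.

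The map $P\to Q$ is a relative $H$-cell complex, hence monic. In particular, a map from a colimit to $Q$ factors through $P$ as soon as each of its components does. Unions of subcomplexes are subcomplexes, and directed unions are colimits. An object $K$ is \emph{compact relative to $H$} if there is a cardinal $\kappa$ such that every map from $K$ to an $H$-complex factors through a subcomplex with at most $\kappa$ cells.

\begin{defn}\label{def compact}
A model category \emph{has compact cells} if its cofibrations are monomorphisms and it is cofibrantly generated by sets $I$ and $J$ such that the domains and codomains of the generating cofibrations $I$, and the domains of the generating acyclic cofibrations $J$, are compact relative to $I$.
\end{defn}

\begin{rmk}\label{rmk top}
This includes every cellular model category whose generating acyclic cofibrations have compact domains. In particular, the Quillen model structure on $\Top$ has compact cells, because a map from a disk or a sphere to a relative cell complex factors through a subcomplex with finitely many cells \cite[\S10.7]{Hirschhorn}. The same goes for compactly generated spaces. Neither category is locally presentable.
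\end{rmk}

\begin{theorem}\label{thm main}
Let $\cM$ be a model category, $\cN$ a bicomplete category, and $F\colon\cN\to\cM$ a functor with adjoints $L\dashv F\dashv R$ such that $FL$ preserves cofibrations. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\cM$ is accessible;
\item $\cM$ has compact cells;
\item $R$ is fully faithful.
\end{enumerate}
Then the left-induced model structure $\cN_\ell$ exists. The functor $F\colon\cN_\ell\to\cM$ is left Quillen, and it is right Quillen if and only if $FL\dashv FR$ is a Quillen adjunction.
\end{theorem}

Say that a weak factorization system $(\cL,\cR)$ \emph{lifts along} a functor $U$ if $U^{-1}\cL$ is the left class of a weak factorization system with functorial factorizations. The proof of Theorem~\ref{thm main} draws on three sources of lifts. The first is known.

\begin{theorem}[{\cite[Theorem 2.6]{GKR}}]\label{thm gkr}
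A weak factorization system with an accessible functorial factorization lifts along any left adjoint between locally presentable categories.
\end{theorem}

The second is proved in \S\ref{subsec factorizations}.

\begin{prop}\label{prop monad}
Let $\cM$ have compact cells, and let $G$ be a monad on $\cM$ which preserves colimits and cofibrations. Then both weak factorization systems of $\cM$ lift along the forgetful functor $U\colon\cM^G\to\cM$ from $G$-algebras.
\end{prop}

The third is a standard pullback construction, in the manner of \cite{CHK}.

\begin{lem}\label{lem reflective}
Let $K\colon\cN\to\cB$ be a functor between bicomplete categories which preserves pullbacks and has a fully faithful right adjoint $R'$. Then every functorial weak factorization system $(\cL,\cR)$ on $\cB$ lifts along $K$.
\end{lem}

\begin{proof}
Given $f\colon A\to Y$, factor $Kf$ as $\lambda\colon KA\to E$ in $\cL$ followed by $\rho\colon E\to KY$ in $\cR$. We obtain a functorial factorization
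\[A\longrightarrow Y\times_{R'KY}R'E\longrightarrow Y.\]
Since $K$ preserves pullbacks and inverts the unit $Y\to R'KY$, it sends the first map to a map isomorphic to $\lambda$. The second map is a pullback of $R'\rho$, so by adjunction it has the right lifting property against $K^{-1}\cL$. The class $K^{-1}\cL$ is closed under retracts, and the retract argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We first show that both weak factorization systems of $\cM$ lift along $F$. In case (c) this is Lemma~\ref{lem reflective}.

In the other cases, let $\cB$ be the category of coalgebras for the comonad $FR$, and write $F=UK$ with $K\colon\cN\to\cB$ the comparison functor and $U\colon\cB\to\cM$ the forgetful functor. As $\cN$ has equalizers and $F$ preserves them, the dual of Beck's argument gives a right adjoint $R'$ of $K$ with invertible counit. The functor $U$ creates colimits, and it creates limits because $FR$ preserves them. Hence $\cB$ is bicomplete and $K$ preserves limits. By Lemma~\ref{lem reflective}, it is enough to lift along $U$.

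The natural bijections
\[\cB(KLX,B)\cong\cN(LX,R'B)\cong\cM(X,UKR'B)\cong\cM(X,UB)\]
show that $KL\dashv U$. Being conservative and cocontinuous, $U$ is then monadic. The underlying functor of its monad is $UKL=FL$, which preserves colimits and cofibrations. In case (b) we apply Proposition~\ref{prop monad}. In case (a), $\cB$ is the category of algebras for an accessible monad on a locally presentable category, so it is locally presentable \cite[2.78]{AR}, and we apply Theorem~\ref{thm gkr}.

Now define cofibrations and weak equivalences in $\cN$ through $F$, and fibrations by lifting against acyclic cofibrations. It remains to see that a map $p$ has the right lifting property against all cofibrations exactly when it is an acyclic fibration. Suppose $p$ has this property. It is certainly a fibration. For each cofibration $i$ of $\cM$, the map $Li$ is a cofibration of $\cN$ by hypothesis, so $Fp$ lifts against $i$. Thus $Fp$ is an acyclic fibration and $p$ is a weak equivalence. Conversely, factor an acyclic fibration as $p=p'g$, where $g$ is a cofibration and $p'$ lifts against all cofibrations. Then $g$ is acyclic by two out of three, so $p$ is a retract of $p'$.

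The functor $F$ is left Quillen by definition. It creates cofibrations and acyclic cofibrations, so $L$ is left Quillen if and only if $FL$ is.
\end{proof}

\subsection{Factorizations without local presentability}\label{subsec factorizations}

We do not look for a set of generating cofibrations. Instead we obtain each factorization as a terminal object.

Let $(\cL,\cR)$ be a weak factorization system on $\cM$ with a functorial factorization $u=\rho_u\lambda_u$ through an object $Eu$. Let $U\colon\cB\to\cM$ be a cocontinuous functor with cocomplete domain. A \emph{cleavage} of a map $g\colon A\to B$ of $\cB$ is a map $s\colon UB\to E(Ug)$ with
\[s\circ Ug=\lambda_{Ug},\qquad \rho_{Ug}\circ s=\id.\]
One exists if and only if $Ug\in\cL$. The pairs $(g,s)$, called \emph{cloven maps}, form a category $\cK$ whose morphisms are the squares $(a,b)\colon g\to g'$ with $E(Ua,Ub)\circ s=s'\circ Ub$. Since $U$ is cocontinuous, the forgetful functor from $\cK$ to the arrow category of $\cB$ creates colimits. An identity has a unique cleavage, and every square from an identity to a cloven map is a morphism of $\cK$.

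For $f\colon A\to Y$ in $\cB$, let $\cK_f$ be the category of triples $(g,s,p)$ with $(g,s)$ a cloven map and $pg=f$. Its morphisms are the morphisms of $\cK$ under $A$ and over $Y$. It has connected colimits, computed in $\cK$, and an initial object, given by $g=\id_A$. So it is cocomplete.

\begin{lem}\label{lem terminal}
If every $\cK_f$ has a weakly terminal object, then $(\cL,\cR)$ lifts along $U$.
\end{lem}

\begin{proof}
A cocomplete category with a weakly terminal object has a terminal object, by the dual of \cite[Theorem V.6.1]{MacLane}. Let $(g\colon A\to B,s,p)$ be terminal in $\cK_f$. We claim that $p$ lifts against $U^{-1}\cL$.

By forming a pushout, it suffices to consider $k\colon B\to B'$ with $Uk\in\cL$ and $p'\colon B'\to Y$ with $p'k=p$, and to find a retraction of $k$ over $Y$. Choose a lift
\[\begin{tikzcd}[column sep=huge]
UB \rar{E(\id,Uk)\circ s} \dar[swap]{Uk} & E(U(kg)) \dar{\rho}\\
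UB' \rar[equal] \ar[ur,dashed,"s'"] & UB'.
\end{tikzcd}\]
Then $s'$ is a cleavage of $kg$, and $k$ is a morphism $(g,s,p)\to(kg,s',p')$ of $\cK_f$. Its source is terminal, so it has a retraction. This proves the claim, and the retract argument gives a weak factorization system.

For functoriality, let $(g'\colon A'\to B',s')$ be any cloven map and $(a,y)\colon g'\to f$ a square. The pushout in $\cK$ of $(g',s')$ along $\id_{A'}\to\id_A$ is an object of $\cK_f$. Hence there is exactly one morphism $(a,b)\colon(g',s')\to(g,s)$ with $pb=y$. In other words, $f\mapsto(g,s)$ is right adjoint to the forgetful functor on $\cK$, with counit $(\id,p)$. The factorization $f=pg$ is therefore functorial.
\end{proof}

To find weakly terminal objects we need a relative form of compactness. Call a map $u\colon V\to W$ \emph{$\kappa$-bounded relative to $H$} if each map $\phi\colon W\to Q$ to an $H$-complex admits a subcomplex $P(\phi)$, with at most $\kappa$ cells, having the following property: whenever $\phi u$ factors through a subcomplex $P\supseteq P(\phi)$, so does $\phi$. Call $u$ \emph{bounded} if this holds for some $\kappa$.

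\begin{lem}\label{lem bounded}
Let $\cM$ have compact cells. Then $J$ can be chosen so that, for both $H=I$ and $H=J$, the domains of $H$ are compact relative to $H$ and every cofibration is bounded relative to $H$.
\end{lem}

\begin{proof}
Let $H=I$, and suppose first that $u\colon V\to W$ is a relative $I$-cell complex. For each cell $D\to W$ of $u$, the composite with $\phi$ factors through a subcomplex whose size is bounded independently of $\phi$. The union of these subcomplexes serves as $P(\phi)$. A general cofibration $V\to W$ is a retract under $V$ of a relative $I$-cell complex $V\to W'$. If $\pi\colon W'\to W$ is the retraction, take $P(\phi)=P(\phi\pi)$.

Factor each $j\in J$ as a relative $I$-cell complex $j'$ followed by an acyclic fibration. Then $j'$ is an acyclic cofibration with the same domain as $j$, and $j$ is a retract of it. So we may assume that $J$ consists of relative $I$-cell complexes. Every $J$-complex $Q$ is then refined to an $I$-complex, in such a way that its stages and its $J$-subcomplexes are $I$-subcomplexes.

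Let $\kappa$ be an infinite cardinal witnessing compactness of the domains of $J$ relative to $I$. Each $J$-cell of stage $\alpha$ lies in a $J$-subcomplex of $Q_{\alpha+1}$ with at most $\kappa$ cells. Indeed, its attaching map factors through an $I$-subcomplex of $Q_\alpha$ with at most $\kappa$ cells; these belong to at most $\kappa$ earlier $J$-cells, and we use induction on $\alpha$. It follows that, for $\mu\geq\kappa$, every $I$-subcomplex with at most $\mu$ cells is contained in a $J$-subcomplex with at most $\mu$ cells. So compactness and boundedness relative to $I$ imply the same properties relative to $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop monad}]
Let $H$ be $I$ or $J$, as in Lemma~\ref{lem bounded}. Choose an infinite cardinal $\kappa$ which witnesses compactness of the domains of $H$, and such that the cofibrations $h$ and $Gh$ are $\kappa$-bounded for all $h\in H$. Call an $H$-complex \emph{small} if it has at most $\kappa$ cells. By induction on the stage, every cell of an $H$-complex lies in a small subcomplex.

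We take $E$ from the small object argument of length $\kappa^+$. Thus, for $g\colon A\to B$, the $H$-complex $Eg$ has one cell of stage $\alpha$ for each commutative square from a member of $H$ to $(Eg)_\alpha\to B$. It has the following property.
\begin{itemize}
\item[$(*)$] If $g=\iota g'$ with $\iota\colon B'\to B$ monic, then $Eg'\to Eg$ is the inclusion of a subcomplex, which contains every subcomplex $P$ such that $\rho_g|_P$ factors through $B'$.
\end{itemize}
This follows by induction on $\alpha$: the cells of $Eg'$ of stage $\alpha$ are exactly those squares for $Eg$ whose two components factor through $(Eg')_\alpha$ and $B'$.

The functor $U$ creates colimits, so we may use Lemma~\ref{lem terminal}. We omit $U$ from the notation. Fix a map of algebras $f\colon A\to Y$ and an object $(g\colon A\to B,s,p)$ of $\cK_f$. Put $Q=Eg$ and $\rho=\rho_g$, let $\beta\colon GB\to B$ be the algebra structure, and define
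\[e=s\rho\colon Q\to Q,\qquad m=s\circ\beta\circ G\rho\colon GQ\to Q.\]
Call a subcomplex $P\subseteq Q$ \emph{closed} if $e|_P$ and the composite $m|_{GP}\colon GP\to GQ\to Q$ both factor through $P$.

We claim that every small subcomplex $P$ lies in a small closed one. For each cell $\chi\colon D\to Q$ of $P$, of shape $h\in H$, boundedness of $h$ and $Gh$ provides small subcomplexes $P(e\chi)$ and $P(m\circ G\chi)$. Let $P'$ be the union of $P$ with all of these; it is small. The maps $e|_A$ and $m|_{GA}$ factor through $A$, since $s$ is a cleavage and $g$ is a map of algebras. As $G$ preserves colimits, $GP$ is built from $GA$ by attaching the maps $Gh$, one for each cell of $P$. Induction on the stage, using boundedness at each cell, now shows that $e|_P$ and $m|_{GP}$ factor through $P'$. The union of the sequence $P\subseteq P'\subseteq P''\subseteq\cdots$ is small, and it is closed because $G$ preserves its colimit. This proves the claim. Consequently the small closed subcomplexes form a directed family with colimit $Q$.

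For such a subcomplex $P$, the map $e$ restricts to an idempotent on $P$. Split it as $P\to B_P\to P$. Splitting commutes with colimits and $B$ splits $e$, so $B$ is the directed colimit of the $B_P$. The map $\iota_P\colon B_P\to B$ is a retract of $P\to Q$:
\[\begin{tikzcd}
B_P\rar\dar[swap]{\iota_P} & P\rar\dar & B_P\dar{\iota_P}\\
B\rar{s} & Q\rar{\rho} & B.
\end{tikzcd}\]
Hence $\iota_P$ is monic, and $\rho|_P$ factors through it. In particular $g=\iota_Pg_P$ for a unique $g_P$. The map $\beta\circ G\iota_P$ is the composite of $GB_P\to GP$ with $\rho\circ m|_{GP}$, so it also factors through $B_P$. Thus $B_P$ is a subalgebra of $B$. By $(*)$ we have $P\subseteq Eg_P\subseteq Q$, so $s$ restricts to a map $s_P\colon B_P\to Eg_P$.

The map $g_P$ is a map of algebras with cleavage $s_P$, and the transition maps between the $B_P$ respect all this structure. Each of the required equations can be checked after composing with a monomorphism into $B$ or $Q$. Therefore $(g,s,p)$ is the colimit in $\cK_f$ of the objects $(g_P,s_P,p\iota_P)$.

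Let $\cS\subseteq\cK_f$ be the full subcategory of triples whose middle object is a retract in $\cM$ of a small $H$-complex on $A$. Up to isomorphism there is only a set of such retracts, and each carries only a set of structures, so $\cS$ is essentially small. We have shown that every object of $\cK_f$ is the colimit of a diagram in $\cS$. Every object therefore maps to the colimit of the inclusion $\cS\to\cK_f$, which is the required weakly terminal object.
\end{proof}

\subsection{A cofibrantly generated counterexample}

The right-induced theorem of \cite{DCH} holds over every cofibrantly generated base. We now show that its literal left-induced analogue does not.

\begin{theorem}\label{thm counterexample}
There are a cofibrantly generated model category $\cM$, a bicomplete category $\cN$, and a functor $F\colon\cN\to\cM$ with adjoints $L\dashv F\dashv R$, such that $FL\dashv FR$ is a Quillen adjunction and the left-induced model structure does not exist. One can arrange that $\cM$ satisfies all of Definition~\ref{def compact} except compactness of the codomains of $I$.
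\end{theorem}

\begin{proof}
An object of $\cM$ is a set $X$ with an element $0$ and a function $\omega$ from the power set of $X$ to $X$, such that $\omega(S)=0$ whenever $S$ contains $0$ or a value of $\omega$. A morphism is a function $f$ with $f(0)=0$ and $f(\omega S)=\omega(fS)$. The free object on a set $W$ is
\[\Phi W=W\amalg\{[S]\mid S\subseteq W\}\amalg\{0\},\]
where $\omega(S)=[S]$ if $S\subseteq W$ and $\omega(S)=0$ otherwise. Limits in $\cM$ are computed in sets. The subobject generated by a subset $W$ is an image of $\Phi W$, so its size is bounded in terms of $W$. This gives solution sets for cocones, and $\cM$ is cocomplete by the adjoint functor theorem.

Let $I=J=\{\Phi\varnothing\to\Phi\{*\}\}$. The domain is initial, so it is small and compact. The small object argument gives a cofibrantly generated model structure in which every map is a weak equivalence. The cofibrations are the retracts of the maps $A\to A\amalg\Phi W$. They are split monomorphisms, since $W$ can be sent to $0$. The cofibrant objects are the retracts of free objects.

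Let $\cN$ be the category of objects of $\cM$ equipped with an endomorphism, and let $F$ forget the endomorphism. Kan extension provides both adjoints, and $FLX=\coprod_{n\geq0}X$, so $FL$ is left Quillen.

Suppose the left-induced model structure exists. Let $Y=\{0,v\}$, with $\omega$ and the endomorphism $y$ both constant at $0$. Choose an acyclic fibration $q\colon(Z,z)\to(Y,y)$ with $Z$ cofibrant in $\cM$, and maps $\sigma\colon Z\to\Phi W$ and $\pi\colon\Phi W\to Z$ with $\pi\sigma=\id$.

For an ordinal $\gamma$, define $x\colon\Phi\gamma\to\Phi\gamma$ and $c\colon\Phi\gamma\to Y$ on generators by
\[x(\alpha)=[\{\beta\mid\beta<\alpha\}],\qquad c(\alpha)=v.\]
Both $cx$ and $yc$ send all generators to $0$, so $c$ is a map of $\cN$. Its source is cofibrant, so it lifts through $q$ to some $k\colon(\Phi\gamma,x)\to(Z,z)$. Put $h=\sigma k$ and $z'=\sigma z\pi$, so that $q\pi h=c$ and $z'h=hx$. The map $q\pi$ sends every element outside $W$ to $0$. Hence $h(\alpha)\in W$ for all $\alpha<\gamma$, and
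\[z'(h(\alpha))=[\{h(\beta)\mid\beta<\alpha\}].\]
If $h$ is not injective on $\gamma$, take the least $\alpha$ such that $h(\alpha)=h(\alpha')$ for some $\alpha'>\alpha$. The last display gives $\{h(\beta)\mid\beta<\alpha\}=\{h(\beta)\mid\beta<\alpha'\}$, and the right side contains $h(\alpha)$. So $h(\beta)=h(\alpha)$ for some $\beta<\alpha$, contrary to minimality. Thus every ordinal injects into the set $W$, which is impossible.
\end{proof}

\section{Dedekind cubical sets}

In this section $\sset$ carries the Kan--Quillen model structure, and $\cset$ is the category of presheaves on the posets $[1]^n$ and all monotone maps. By \cite[Theorem 2.1]{Sattler}, the idempotent completion of this cube category is the category of nonempty finite lattices and all monotone maps. We regard cubical sets as presheaves on the latter. Triangulation $T$ is then restriction to $\Delta$, and Kan extension gives fully faithful adjoints $L\dashv T\dashv C$ \cite{KV,Sattler}.

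For a finite poset $P$, let $NP$ be the cubical set whose value at a lattice $Q$ is the set of monotone maps $Q\to P$. We write $\square[1]=N[1]$, and $\bot$ for the least element of a lattice.

\subsection{Building cubical sets from cones}

We show that every cubical set can be glued together from contractible pieces. In place of a skeletal filtration, we remove one vertex at a time from an ambient poset.

\begin{defn}
A cubical set $X$ is \emph{conical} if there is a map $X\times\square[1]\to X$ which is the identity at $1$ and factors through the terminal object at $0$. It is a \emph{$P$-subquotient} if it is a quotient of a subobject of $NP$.
\end{defn}

A subobject of a $P$-subquotient is again a $P$-subquotient.

\begin{lem}\label{lem decomposition}
Let $p$ be a minimal element of a finite poset $P$, let $P'=P\setminus\{p\}$, and let $X$ be a $P$-subquotient. There are a cubical set $Z$, subobjects $Z_1,Z_2\subseteq Z$ and $X'\subseteq X$, and a pushout square
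\[\begin{tikzcd}
Z_1\cup Z_2\rar\dar[hook] & X'\dar[hook]\\
Z\rar{d} & X
\end{tikzcd}\]
such that $X'$ and $Z_1$ are $P'$-subquotients, and each of $Z$ and $Z_2$ is empty or conical.
\end{lem}

\begin{proof}
We use an analogue of Illusie's d\'ecalage. For a finite lattice $Q$, let $\cone Q$ be the lattice obtained by adjoining a new least element $-\infty$. A monotone map $g$ extends to a monotone map $\cone g$ preserving $-\infty$. Setting $(DY)(Q)=Y(\cone Q)$ defines an endofunctor $D$ of $\cset$, and restriction along $Q\subset\cone Q$ defines a natural map $d\colon DY\to Y$.

For a monotone map $t\colon Q\to[1]$, let $\theta_t\colon\cone Q\to\cone Q$ fix the elements of $t^{-1}(1)$ and send all other elements to $-\infty$. It is monotone because $t^{-1}(1)$ is upward closed. For $g\colon Q'\to Q$ we have $\theta_t\circ\cone g=\cone g\circ\theta_{tg}$. Hence
\[\Theta\colon DY\times\square[1]\to DY,\qquad \Theta(z,t)=\theta_t^*z\]
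is a map of cubical sets. It is natural in $Y$, and $\Theta(-,1)$ is the identity.

Choose a subobject $S\subseteq NP$ and an epimorphism $q\colon S\to X$. Define subobjects $S_p'\subseteq S_p\subseteq DS$ by
\[S_p(Q)=\{h\in S(\cone Q)\mid h(-\infty)=p\},\qquad
S_p'(Q)=\{h\in S_p(Q)\mid h(Q)\subseteq P'\},\]
and put
\[X'=q(S\cap NP'),\quad Z=(Dq)(S_p),\quad Z_1=(Dq)(S_p'),\quad Z_2=Z\cap DX'.\]
By definition $X'$ is a $P'$-subquotient. So is $Z_1$, because $h\mapsto h|_Q$ embeds $S'_p$ in $NP'$.

Each $\theta_t$ fixes $-\infty$, so $\Theta$ preserves $S_p$. By naturality it preserves $Z$ and $DX'$, and hence $Z_2$. For $h\in S_p(Q)$, the element $\Theta(qh,0)$ is the image under $q$ of the constant map at $p$, which does not depend on $h$. Thus each of $Z$ and $Z_2$ is conical unless it is empty.

The map $d$ sends $Z_1$ and $Z_2$ into $X'$, which gives the square. To see that it is a pushout, fix $Q$. We show that $d$ restricts to a bijection
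\[Z(Q)\setminus(Z_1\cup Z_2)(Q)\longrightarrow X(Q)\setminus X'(Q).\]
Let $r\colon\cone Q\to Q$ be the retraction with $r(-\infty)=\bot$. Since $p$ is minimal, a monotone map $Q\to P$ which takes the value $p$ takes it at $\bot$. Any $h\in S_p(Q)\setminus S_p'(Q)$ therefore satisfies $h(\bot)=p=h(-\infty)$, that is, $h=h|_Q\circ r$. Applying $q$, we find that
\begin{equation}\label{eq recover}
z=r^*(dz)\qquad\text{for all }z\in Z(Q)\setminus Z_1(Q).
\end{equation}
If such a $z$ has $dz\in X'(Q)$, then \eqref{eq recover} gives $z\in X'(\cone Q)$, so $z\in Z_2(Q)$. Hence $d$ does map the first complement into the second, and by \eqref{eq recover} it does so injectively.

Finally, let $x\in X(Q)\setminus X'(Q)$ and write $x=qf$ with $f\in S(Q)$. Then $f$ takes the value $p$, so $f(\bot)=p$ and $fr\in S_p(Q)$. The element $z=q(fr)$ of $Z(Q)$ satisfies $dz=x$, and it lies outside $Z_1\cup Z_2$ because $x\notin X'(Q)$.
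\end{proof}

\begin{prop}\label{prop generation}
Let $\cG$ be a class of cubical sets, closed under isomorphism, such that:
\begin{enumerate}[leftmargin=*]
\item $\cG$ contains the empty cubical set and all conical ones;
\item $\cG$ contains the pushout of any span of its members in which one leg is monic;
\item $\cG$ contains the colimit of any continuous well-ordered sequence of monomorphisms between its members.
\end{enumerate}
Then $\cG$ contains every cubical set.
\end{prop}

\begin{proof}
We first show that $\cG$ contains all $P$-subquotients, by induction on the cardinality of $P$. If $P$ is empty, so is $NP$. Otherwise, apply Lemma~\ref{lem decomposition}. The objects $X'$, $Z_1$ and $Z_1\cap Z_2$ are $P'$-subquotients, so they lie in $\cG$. By (1), so do $Z$ and $Z_2$. Applying (2) gives first $Z_1\cup Z_2\in\cG$ and then $X\in\cG$.

For an arbitrary $X$, well-order the maps from representables to $X$, let $Y_\alpha$ be their images, and put $X_\alpha=\bigcup_{\beta<\alpha}Y_\beta$. Both $Y_\alpha$ and $X_\alpha\cap Y_\alpha$ are subquotients of a representable, so they lie in $\cG$. The object $X_{\alpha+1}$ is the pushout of $X_\alpha\leftarrow X_\alpha\cap Y_\alpha\to Y_\alpha$. Transfinite induction with (2) and (3) gives $X\in\cG$.
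\end{proof}

\subsection{The type-theoretic model structure}

We recall the model structure to be identified.

\begin{theorem}[{\cite[\S3.3]{Sattler}, \cite[\S3]{SW}}]\label{thm sattler}
The category $\cset$ has a model structure $\hott$ whose cofibrations are the monomorphisms, and whose fibrations are characterized by right lifting against the inclusions
\[(B\times\{k\})\cup(A\times\square[1])\hookrightarrow B\times\square[1]\]
for all $A\subseteq B$ and $k=0,1$. Both $L\colon\sset\to\hott$ and $T\colon\hott\to\sset$ are left Quillen functors.
\end{theorem}

Hackney and Rovelli construct a model structure $\cset_{m,0}$ with the same cofibrations and with weak equivalences created by $T$. It lies between the right- and left-induced ones, and $T\colon\cset_{m,0}\to\sset$ is both a left and a right Quillen equivalence \cite[Proposition 2.3]{HR}. Streicher and Weinberger show that $\hott$ is the Grothendieck--Cisinski test model structure if and only if all counits $\epsilon_X\colon LTX\to X$ are weak equivalences in $\hott$ \cite[\S5]{SW}. We can now verify that condition.

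\begin{theorem}\label{thm hott}
For every cubical set $X$, the counit $\epsilon_X\colon LTX\to X$ is a weak equivalence in $\hott$. Consequently $\hott$, $\cset_{m,0}$ and the test model structure coincide, and $T\colon\hott\to\sset$ is both a left and a right Quillen equivalence.
\end{theorem}

\begin{proof}
We work in $\hott$. All cubical sets and simplicial sets are cofibrant, so by Theorem~\ref{thm sattler} and Ken Brown's lemma, $L$ and $T$ preserve colimits, monomorphisms and weak equivalences. They also preserve the terminal object $1$, which in both categories is represented by $[0]$. Let $\cG$ be the class of those $X$ for which $\epsilon_X$ is a weak equivalence. We check the conditions of Proposition~\ref{prop generation}.

Clearly $\varnothing\in\cG$. For any $X$, the two inclusions $X\to X\times\square[1]$ are acyclic cofibrations with a common retraction, so they agree in the homotopy category. If $X$ is conical, it follows that $X\to1$ is invertible in the homotopy category, and so is a weak equivalence. Then $LTX\to LT1\cong1$ is one too, and $X\in\cG$ by two out of three. This proves (1).

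Conditions (2) and (3) hold because $LT$ preserves colimits and cofibrations, and because pushouts along cofibrations and colimits of continuous sequences of cofibrations are homotopy invariant on cofibrant objects \cite[Lemma 5.2.6 and Corollary 5.1.6]{Hovey}. Hence every $\epsilon_X$ is a weak equivalence.

If $Tf$ is a weak equivalence, then so is $LTf$, and by naturality of $\epsilon$ so is $f$. The converse was noted above. Thus $\hott$ and $\cset_{m,0}$ have the same cofibrations and weak equivalences. The remaining assertions follow from the results of \cite{HR,SW} just recalled.
\end{proof}

The proof uses excluded middle and the axiom of choice. We make no claim about a constructive version.

\section{Further applications}

We close with two uses of Theorem~\ref{thm main} in which the adjoint string is not, in general, homotopy idempotent.

\subsection{Injective model structures}

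For an accessible model category the following is proved in \cite{HKRS,GKR}. Here local presentability is not required.

\begin{cor}\label{cor injective}
Let $\cM$ have compact cells and let $\cC$ be a small category. Then $\cM^\cC$ has a model structure whose cofibrations and weak equivalences are defined objectwise. In particular, this holds for $\cM=\Top$ with the Quillen model structure.
\end{cor}

\begin{proof}
The product model structure on $\cM^{\ob\cC}$ is generated by the maps which are a member of $I$, respectively $J$, in one coordinate and the identity of the initial object in the others. Complexes and subcomplexes are formed coordinatewise, so $\cM^{\ob\cC}$ has compact cells. The restriction functor $F\colon\cM^\cC\to\cM^{\ob\cC}$ has both adjoints, and $(FLX)_d=\coprod_{c\to d}X_c$. Thus $FL$ preserves cofibrations, and Theorem~\ref{thm main} applies. The last assertion follows from Remark~\ref{rmk top}.
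\end{proof}

The category $\cN$ in Theorem~\ref{thm counterexample} is the category of diagrams indexed by the monoid of natural numbers. So injective model structures can fail to exist over a cofibrantly generated base.

\subsection{Simplicial categories with anti-involution}

Let $F$ be the forgetful functor from simplicial categories with a strict anti-involution to simplicial categories, equipped with Bergner's combinatorial model structure. It is shown in \cite[\S2.12]{DCH} that $F$ has both adjoints, that $FLX=X\amalg X^{\mathrm{op}}$, and that $FL\dashv FR$ is a Quillen adjunction. Theorem~\ref{thm main} gives the following.

\begin{cor}
Simplicial categories with anti-involution admit the model structure left-induced from the Bergner model structure, and for it $F$ is both left and right Quillen.
\end{cor}

This string is not homotopy idempotent, since at the terminal object the map $FLF\to F$ is $*\amalg*\to*$. It is therefore not covered by \cite[Theorem 1.13]{HR}.

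\end{document}
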